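\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{The expansion threshold for spanning trees of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem, going back to Johannsen, Krivelevich and Samotij, of how large $d$ must be for every $(n,d)$-expander to contain all spanning trees of maximum degree at most $\Delta$. We prove the following for large $n$.
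\begin{enumerate}
\item For $r\in\{1,2\}$, expansion $d\ge 10^3(n/\log n)^{1/r}$ suffices whenever $\Delta\le n^{1/r}/\log^{20}n$.
\item For every fixed $r\ge1$, expansion $d=10^{-3}(n/\log n)^{1/r}$ does not suffice once $\Delta\ge n^{1/(r+1)}+1$.
\end{enumerate}
This solves the problem up to a constant factor for $\Delta=n^{\alpha}$ with $1/3<\alpha<1$ and $\alpha\ne1/2$. The threshold has order $\sqrt{n/\log n}$ if $\alpha<1/2$, and order $n/\log n$ if $\alpha>1/2$.
\end{abstract}

\section{Introduction}

Let $\cT(n,\Delta)$ be the family of $n$-vertex trees with maximum degree at most $\Delta$. A graph is \emph{$\cT(n,\Delta)$-universal} if it contains every member of this family. Among $n$-vertex graphs, a large minimum degree is one cause of universality: Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} proved that minimum degree $(1/2+\gamma)n$ is enough for all $\Delta\le c_\gamma n/\log n$. Expansion is another. Friedman and Pippenger~\cite{FP} and Haxell~\cite{Haxell} showed that expanding graphs contain all large trees of small degree, and Alon, Krivelevich and Sudakov~\cite{AKS} asked for a spanning version in spectral expanders. After progress by Han and Yang~\cite{HY} and by Hyde, Morrison, M\"uyesser and Pavez-Sign\'e~\cite{HMMP}, Chen and Zhang~\cite{CZ} recently proved that a regular graph is universal if its degree exceeds all non-trivial eigenvalues, in absolute value, by a factor $C\Delta^4$.

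In this paper, we consider the purely combinatorial form of the problem, in which nothing is assumed about regularity or eigenvalues.

\subsection{Spanning trees in $(n,d)$-expanders}

A graph is \emph{$m$-joined} if any two disjoint sets of $m$ vertices have an edge between them. We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$. The following notion is due to Johannsen, Krivelevich and Samotij~\cite{JKS}.

\begin{definition}
An $n$-vertex graph is an \emph{$(n,d)$-expander} if it is $\lceil n/2d\rceil$-joined and $|N(X)|\ge d|X|$ for every vertex set $X$ with $|X|<\lceil n/2d\rceil$.
\end{definition}

Let $d^*(n,\Delta)$ be the infimum of those $d_0$ for which every $(n,d)$-expander with $d\ge d_0$ is $\cT(n,\Delta)$-universal. The study of this threshold began in~\cite{JKS}, where it was shown to be at most $7\Delta n^{2/3}$ for $\log n\le\Delta\le cn^{1/3}$. Han and Yang~\cite{HY} improved this to $C\Delta\sqrt n$ for $\Delta\le c\sqrt n$. They also proved the bound $\Delta^{5\sqrt{\log n}}$, which is better for small $\Delta$. For $\Delta=2$ the threshold is bounded, by the Hamiltonicity theorem of Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov~\cite{DMMPS}.

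Our first result removes the factor $\Delta$ from the bound $C\Delta\sqrt n$ and saves a further $\sqrt{\log n}$. It also covers $\Delta>\sqrt n$, where none of the bounds above applies.

\begin{theorem}\label{thm:upper}
Let $r\in\{1,2\}$ and let $n$ be sufficiently large. If $d\ge10^3(n/\log n)^{1/r}$ and $\Delta\le n^{1/r}/\log^{20}n$, then every $(n,d)$-expander is $\cT(n,\Delta)$-universal.
\end{theorem}

Trees with few leaves are handled by the sorting network method of~\cite{HMMP}. The main difficulty comes from trees with many leaves and small radius, which have no long paths along which to make connections. We prove that most vertices of the expander are within distance $r+1$ of all other vertices. We then use such vertices to embed a small subforest, chosen so that Hall's condition for the leaves holds however the remaining inner vertices are embedded outside a reserved set.

\subsection{Expanders with large radius}

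The \emph{radius} of a graph is the least $h$ such that some vertex is within distance $h$ of all others. If the integer $\Delta$ is at least $n^{1/(r+1)}+1$, then $\cT(n,\Delta)$ contains a tree of radius at most $r+1$, and so no $n$-vertex graph of larger radius is universal. Johannsen, Krivelevich and Samotij~\cite{JKS} observed this and constructed $(n,cn^{1/r}/\log n)$-expanders of radius at least $r+2$. Our second result improves their construction for every $r\ge2$.

\begin{theorem}\label{thm:lower}
Let $r\ge1$ be a fixed integer, let $n$ be sufficiently large, and let $d=10^{-3}(n/\log n)^{1/r}$. Then there is an $(n,d)$-expander of radius at least $r+2$.
\end{theorem}

For $r\le2$ the two theorems match.

\begin{corollary}\label{cor:main}
With absolute implied constants,
\[
d^*(n,\Delta)=
\begin{cases}
\Theta\big(\sqrt{n/\log n}\,\big)&\text{if }\ n^{1/3}+1\le\Delta\le \sqrt n/\log^{20}n,\\[2pt]
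\Theta(n/\log n)&\text{if }\ \sqrt n+1\le\Delta\le n/\log^{20}n.
\end{cases}
\]
\end{corollary}

We do not determine $d^*(n,\Delta)$ for $\Delta\le n^{1/3}$, nor in the polylogarithmic windows just below $\sqrt n$ and $n$.

\section{Preliminaries}\label{sec:prelim}

We write $|G|$ for the number of vertices of $G$. The length of a path is its number of edges, and logarithms are natural. We use two immediate facts about a set $X$ of at least $m$ vertices in an $m$-joined graph: fewer than $m$ vertices outside $X$ have no neighbour in $X$, and fewer than $2m$ vertices in total have no neighbour in $X$.

Until the end of Section~\ref{sec:many}, we fix $r$, $n$, $d$ and $\Delta$ as in Theorem~\ref{thm:upper}, together with an $(n,d)$-expander $G$ on a vertex set $V$. Put
\[
L=\log n,\qquad m=\Big\lfloor \frac{10^{-3}\,n}{(n/L)^{1/r}}\Big\rfloor,\qquad q=\Big\lceil \frac n{L^6}\Big\rceil,\qquad D=\Big\lfloor\frac q{100m}\Big\rfloor,\qquad j=\lceil L^7\rceil .
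\]
Thus $m=\lfloor10^{-3}L\rfloor\le j$ if $r=1$, and $m=\lfloor10^{-3}\sqrt{nL}\rfloor\ge\sqrt n$ if $r=2$. As $n$ is large,
\begin{equation}\label{eq:parameters}
D\ge\max\{2\Delta,n^{1/3}\},\qquad (D-1)^2\ge2m,\qquad Dj\ge2m.
\end{equation}
Since $\lceil n/2d\rceil\le m$, the graph $G$ is $m$-joined. Moreover,
\begin{equation}\label{eq:expansion}
|N(X)|\ge\frac n{4m}|X|\qquad\text{for all }X\subset V\text{ with }|X|\le2m.
\end{equation}
For $|X|<\lceil n/2d\rceil$ this follows from $d\ge n/2m$, and for larger $X$ from $|N(X)|\ge n-3m$.

\subsection{Rich sets and matchings}

Call $R\subset V$ \emph{$c$-rich} if $|N(X)\cap R|\ge c|X|$ for all $X\subset V$ with $|X|\le2m$. Supersets of $c$-rich sets are $c$-rich, and deleting at most $D$ vertices from a $2D$-rich set leaves a $D$-rich set.

\begin{lemma}\label{lem:rich}
Given integers $n_1,\dots,n_t\ge q$ with sum at most $n$, there are disjoint $2D$-rich sets of sizes $n_1,\dots,n_t$.
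\end{lemma}
\begin{proof}
Choose the sets uniformly at random. Let $R$ be one of them and let $1\le|X|\le2m$. By~\eqref{eq:expansion}, the hypergeometric variable $|N(X)\cap R|$ has mean at least $25D|X|$. By Chernoff's bound, it is less than $2D|X|$ with probability at most $e^{-3D|X|}\le n^{-3|X|}$. Take a union bound over $X$ and $R$.
\end{proof}

The next lemma is a variant of the star matching lemma in~\cite{JKS}.

\begin{lemma}\label{lem:stars}
Let $P,W\subset V$ be disjoint, and let $k:P\to\{1,\dots,D\}$ satisfy $\sum_{u\in P}k(u)=|W|$. Suppose that $W$ is $D$-rich and that $|N(Y)\cap P|\ge|Y|$ for all $Y\subset W$ with $|Y|<m$. Then $W$ can be partitioned into sets $W_u\subset N(u)$, $u\in P$, with $|W_u|=k(u)$.
\end{lemma}
\begin{proof}
By Hall's theorem, it suffices to check that $|N(X)\cap W|\ge\sum_{u\in X}k(u)$ for all $X\subset P$. If $|X|<m$, this holds because $W$ is $D$-rich. Otherwise $Y=W\setminus N(X)$ has size less than $m$, and so it has at least $|Y|$ neighbours in $P\setminus X$. Hence $\sum_{u\in X}k(u)\le|W|-|Y|=|N(X)\cap W|$.
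\end{proof}

In particular, there is a perfect matching between any two disjoint $D$-rich sets of equal size.

\subsection{The extendability method}

We use the method of Friedman and Pippenger~\cite{FP} and Haxell~\cite{Haxell} in the form given by Montgomery~\cite{Mont}. A subgraph $J$ of a graph $G'$ is \emph{$(D,m)$-extendable} if it has maximum degree at most $D$ and, for every $X\subset V(G')$ with $|X|\le2m$, the number of vertices of $G'-V(J)$ with a neighbour in $X$ is at least
\[
(D-1)|X|-\sum_{x\in X\cap V(J)}(d_J(x)-1).
\]
If $R$ is $D$-rich and disjoint from $A$, then the edgeless graph on $A$ is $(D,m)$-extendable in $G[A\cup R]$.

\begin{lemma}[{\cite[Section~3]{Mont}}]\label{lem:extendable}
Let $D\ge3$ and let $J$ be a $(D,m)$-extendable subgraph of an $m$-joined graph $G'$. Let $a\in V(J)$ satisfy $d_J(a)\le D/2$.
\begin{enumerate}
\item If $|J|\le|G'|-10Dm$, then $a$ has a neighbour $y\notin V(J)$ such that $J+ay$ is $(D,m)$-extendable.
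\item Let $b\in V(J)\setminus\{a\}$ satisfy $d_J(b)\le D/2$, and let $\ell\ge2\lceil\log(2m)/\log(D-1)\rceil+1$. If $|J|+\ell\le|G'|-10Dm$, then there is an $(a,b)$-path $Q$ of length $\ell$, with no interior vertex in $J$, such that $J+Q$ is $(D,m)$-extendable.
\end{enumerate}
\end{lemma}

By~\eqref{eq:parameters}, part (ii) applies for every $\ell\ge5$. It lets us extend any partial embedding whose pieces are far apart. Say that a set $S$ of vertices in a forest $F$ is \emph{separated} if any two components of $F[S]$ are at distance at least $10$ in $F$.

\begin{lemma}\label{lem:extend}
Let $F$ be a forest with maximum degree at most $\Delta$, and let $S$ be a separated set meeting every component of $F$. Let $\varphi$ be an embedding of $F[S]$ in $G$, and let $R\subset V\setminus\varphi(S)$ be $D$-rich with $|R|\ge|F|-|S|+11Dm$. Then $\varphi$ extends to an embedding of $F$ which maps $V(F)\setminus S$ into $R$.
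\end{lemma}
\begin{proof}
We work in $G[\varphi(S)\cup R]$ and start from the edgeless graph on $\varphi(S)$. Consider a component of $F$, and let $S_1,S_2,\dots$ be the components of $F[S]$ inside it, in order of distance from $S_1$. For $k=2,3,\dots$, let $Q_k$ be the path of $F$ joining $S_k$ to the subtree formed by the earlier $S_i$ and $Q_i$. By the ordering, the interior of $Q_k$ avoids $S$.

We claim that $Q_k$ has length at least $5$. Let $z$ be its end outside $S_k$. If $z\in S$, the length is at least $10$. Otherwise $z$ lies on the path from $S_1$ to $S_i$ for some $i<k$, as well as on the path from $S_1$ to $S_k$. Then $\operatorname{dist}(z,S_i)\le\operatorname{dist}(z,S_k)$, and these two distances sum to at least $10$.

We can therefore embed all the paths $Q_k$ by Lemma~\ref{lem:extendable}(ii), and then add the remaining vertices one leaf at a time by Lemma~\ref{lem:extendable}(i). The degree conditions hold since $\Delta\le D/2$, and the size conditions follow from the bound on $|R|$.
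\end{proof}

We also need the following consequence of embedding a sorting network in an expander.

\begin{lemma}[{\cite[Lemma~2.3]{HMMP}}]\label{lem:sorting}
There are constants $C$ and $K$ such that the following holds for large $n'$, whenever $D\ge100$ and $m\le n'/100D$. Let $G'$ be an $m$-joined graph on $n'$ vertices. Let $A_1,A_2\subset V(G')$ be disjoint sets with $|A_1|=|A_2|\le n'/(K\log^3n')$ such that the edgeless graph on $A_1\cup A_2$ is $(D,m)$-extendable. Then there are $Z\subset V(G')$ and $\ell\le C\log^3n'$ such that, for every bijection $\sigma:A_1\to A_2$, the set $Z$ can be partitioned into paths of length $\ell$, one joining $v$ to $\sigma(v)$ for each $v\in A_1$.
\end{lemma}

\subsection{Trees}

A path in a tree is \emph{bare} if its interior vertices have degree $2$.

\begin{lemma}[Krivelevich~\cite{Kriv}]\label{lem:bare}
An $n$-vertex tree with at most $\lambda$ leaves contains at least $n/(k+1)-2\lambda$ vertex-disjoint bare paths of length $k$.
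\end{lemma}

A set of vertices in a rooted tree is an \emph{antichain} if none of them is an ancestor of another. It is \emph{scattered} if its vertices are at distance at least $20$ from each other and from the root.

\begin{lemma}\label{lem:antichain}
Every set $M$ of at least $100k$ vertices in a rooted tree has a subset of size $k$ which is an antichain or is scattered.
\end{lemma}
\begin{proof}
Consider the union of the paths from $M$ to the root. Its childless vertices form an antichain in $M$, so we may assume that there are fewer than $k$ of them. Then fewer than $k$ of its vertices have two or more children. Deleting these and the root leaves at most $2k$ downward paths. Discard the top $20$ vertices of each path. At least $59k$ vertices of $M$ remain. Along each path, select the first of these and every twentieth one after it. This gives a scattered set of size at least $k$.
\end{proof}

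\begin{lemma}\label{lem:complete}
Suppose that a rooted tree with maximum degree at most $\Delta$ has more than $hk\Delta^{h-1}$ vertices at depth $h\ge1$. Then it contains a complete $k$-ary tree of depth $h$ with the same root.
\end{lemma}
\begin{proof}
This is clear for $h=1$. If the conclusion fails for some $h>1$, then fewer than $k$ children of the root carry a complete $k$-ary tree of depth $h-1$. By induction, there are at most $k\Delta^{h-1}+\Delta\cdot(h-1)k\Delta^{h-2}$ vertices at depth $h$, a contradiction.
\end{proof}

\subsection{Central vertices}

Call a vertex of $G$ \emph{central} if it is within distance $r+1$ of every vertex. The next two lemmas are responsible for the logarithm in the threshold.

\begin{lemma}\label{lem:spread}
Let $1\le b\le400(m+j)$. Let $\mathcal Z$ be a family of disjoint subsets of $V$, each of size at most $\min\{m,n/10b\}$, which together cover at least $n/5$ vertices. Then all but fewer than $n/10$ vertices of $G$ have neighbours in more than $b$ members of $\mathcal Z$.
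\end{lemma}
\begin{proof}
Select each member of $\mathcal Z$ independently with probability $p=40m/n$, and let $X$ be the union of the selected sets. Let $v$ have neighbours in at most $b$ members of $\mathcal Z$. None of these is selected with probability at least $(1-p)^b\ge e^{-80mb/n}\ge n^{-1/10}$.

The other members cover at least $n/10$ vertices. Their contribution to $|X|$ therefore has mean $\mu\ge4m$ and variance at most $m\mu$. By Chebyshev's inequality, it is at least $m$ with probability at least $1/2$. By independence, with probability at least $n^{-1/10}/2$ we have $|X|\ge m$ and $v$ has no neighbour in $X$.

If there were $n/10$ such vertices $v$, then in some outcome $|X|\ge m$ and at least $n^{9/10}/20\ge2m$ vertices would have no neighbour in $X$. This is impossible as $G$ is $m$-joined.
\end{proof}

\begin{lemma}\label{lem:central}
At least $3n/4$ vertices of $G$ are central.
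\end{lemma}
\begin{proof}
Say that two vertices are \emph{far} if their distance is at least $r+2$. By~\eqref{eq:expansion}, the ball of radius $r$ around any vertex $y$ has at least $(n/4m)^r\ge m$ vertices. A vertex far from $y$ lies outside this ball and has no neighbour in it. So fewer than $m$ vertices are far from $y$.

Let $r=1$, and suppose that there are $m$ disjoint far pairs. Each vertex is non-adjacent to at least one member of each pair. By the pigeonhole principle, there is an $m$-set in which at least $n/2^m\ge2m$ vertices have no neighbour, a contradiction. Hence some set of fewer than $2m$ vertices meets every far pair, and at most $2m^2$ vertices are not central.

Now let $r=2$, and suppose that more than $n/4$ vertices are not central. For each such vertex $x$, fix a vertex $f(x)$ far from $x$. The classes $Z_y=f^{-1}(y)$ are disjoint and have size less than $m$. Call a class \emph{big} if it has at least $n/10m$ vertices, and put $k=\lceil10m^2/n\rceil\le10^{-5}L+1$.

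Suppose that there are $2k$ big classes. No vertex has neighbours in both $Z_y$ and $N(y)$. So we can choose one of these two sets for each of the $2k$ classes in such a way that at least $n/4^k\ge2m$ vertices have no neighbour in any chosen set. At least $k$ of the chosen sets are of the same kind. Their union has at least $kn/10m\ge m$ vertices, by disjointness for the sets $Z_y$ and by~\eqref{eq:expansion} for the sets $N(y)$. This is a contradiction.

The big classes thus cover at most $2km\le n/20$ vertices, and the other classes cover at least $n/5$. Apply Lemma~\ref{lem:spread} with $b=m$, once to the latter classes and once to the partition of $V$ into singletons. We obtain a vertex $v$ of degree more than $m$ which has a neighbour in $Z_y$ for more than $m$ vertices $y$. Each such $y$ is at distance at least $3$ from $v$, so it lies outside $N(v)$ and has no neighbour in $N(v)$. This again contradicts that $G$ is $m$-joined.
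\end{proof}

\begin{corollary}\label{cor:core}
For every $X\subset V$ with $|X|\le n/4$, the graph $G-X$ has a subgraph $H$ with minimum degree at least $100(m+j)$ all of whose vertices are central in $G$.
\end{corollary}
\begin{proof}
The set $Q$ of central vertices outside $X$ has size at least $n/2$. Apply Lemma~\ref{lem:spread} to the singletons of $Q$ with $b=400(m+j)$. It follows that $G[Q]$ has average degree at least $200(m+j)$, and so it has a subgraph as required.
\end{proof}

\section{Proofs}

For Theorem~\ref{thm:upper}, fix $T\in\cT(n,\Delta)$ and put $\lambda=n/L^5$. As in~\cite{Kriv}, we distinguish two cases according to the number of leaves.

\subsection{Proof of Theorem~\ref{thm:upper} for trees with few leaves}

Here we follow the scheme of~\cite{HMMP}. Leftover vertices are swept into paths by perfect matchings, and a sorting network then delivers each path to its correct end.

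\begin{proof}[Proof of Theorem~\ref{thm:upper} when $T$ has at most $\lambda$ leaves]
Let $t=\lceil L^4\rceil$ and $s=\lfloor n/10t\rfloor$. By Lemma~\ref{lem:rich}, choose disjoint $2D$-rich sets $A_0,A_1,A_2$ of size $s$, sets $V_1,\dots,V_t$ of size $\lceil s/2\rceil$, and sets $R_1,R_2$ of size $\lfloor n/10\rfloor$. Apply Lemma~\ref{lem:sorting} in $G[A_1\cup A_2\cup R_1]$ to obtain $Z$ and $\ell=O(L^3)$. Note that $A_1\cup A_2\subset Z$ and $|Z|=(\ell+1)s$.

By Lemma~\ref{lem:bare}, $T$ has $s$ vertex-disjoint bare paths of length $t+\ell+11$. Let $u_i$ and $v_i$ be the vertices of the $i$th path at distance $5$ from its two ends. Let $F$ be the forest obtained from $T$ by deleting, for each $i$, the $t+\ell$ vertices between $u_i$ and $v_i$. The set $S=\{u_i,v_i:1\le i\le s\}$ is separated in $F$ and meets every component of $F$.

Let $\varphi$ map the vertices $u_i$ bijectively to $A_0$, and the vertices $v_i$ bijectively to $A_2$. The set $R=V\setminus(A_0\cup Z\cup V_1\cup\dots\cup V_t)$ contains $R_2$, and
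\[
|R|-(|F|-|S|)=t\lfloor s/2\rfloor\ge n/30\ge11Dm.
\]
So Lemma~\ref{lem:extend} extends $\varphi$ to $F$, leaving exactly $t\lfloor s/2\rfloor$ vertices of $R$ unused. Distribute these among $V_1,\dots,V_t$ to form sets $V_1',\dots,V_t'$ of size $s$.

By Lemma~\ref{lem:stars}, consecutive sets in the sequence $A_0,V_1',\dots,V_t',A_1$ are joined by perfect matchings. These form disjoint paths of length $t+1$, which join each $\varphi(u_i)$ to some $a_i\in A_1$. Apply the property of $Z$ with $\sigma(a_i)=\varphi(v_i)$. We get disjoint $(\varphi(u_i),\varphi(v_i))$-paths of length $t+\ell+1$, which complete the copy of $T$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper} for trees with many leaves}\label{sec:many}

Call a vertex of $T$ a \emph{support} if it is adjacent to a leaf. Once $3m$ supports have been embedded, the only obstacle to Hall's condition for the leaves is a set $B\subset V$ of fewer than $m$ vertices. We will give each vertex of $B$ a support of its own as a neighbour. Steering a tree towards a prescribed vertex set is an idea used in~\cite{Mont}, where it relies on many vertices of the tree being far apart. A tree of large degree need not have such vertices. Instead, we serve most of $B$ in batches, and we serve the last few vertices through short paths of $T$ which we call \emph{slots}.

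\begin{proof}[Proof of Theorem~\ref{thm:upper} when $T$ has more than $\lambda$ leaves]
\ \smallskip

\noindent\textit{Step 1. Preparing the tree.}
In a rooted tree, a \emph{limb} with \emph{base} $\rho$ consists of some children of $\rho$ and all their descendants. Root $T$ at a non-leaf. Take a lowest vertex $\rho$ with at least $\lambda/10$ leaves below it, and add the subtrees of its children one at a time. This yields a limb $A$ with base $\rho$ containing between $\lambda/10$ and $\lambda/5$ leaves. Re-root $T$ at $\rho$. In the same way, find a limb $A'$ disjoint from $A$, with base $\rho'$ say, which also contains between $\lambda/10$ and $\lambda/5$ leaves.

At least $\lambda/2\ge3m\Delta$ leaves lie outside $A\cup A'$. Let $M_1$ be a set of $3m$ supports of such leaves. It is disjoint from $A\cup A'$.

If $r=1$, let $M_2=\emptyset$. If $r=2$, then at least $\lambda/10\Delta-\Delta-1\ge200m$ supports lie in $A'$ and have their parent in $A'$. By Lemma~\ref{lem:antichain}, let $M_2$ be a set of $2m$ of them which is an antichain or is scattered in $T[A'\cup\{\rho'\}]$, rooted at $\rho'$.

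Next we choose $j$ slots. These are vertex-disjoint downward paths in $A$, each ending in a support. Call a vertex an \emph{anchor} if it is an ancestor of a leaf in $A$ at distance exactly $r+1$.

\begin{itemize}
\item \emph{The deep case: there are at least $100j$ anchors.} By Lemma~\ref{lem:antichain}, choose a set of $j$ anchors which is an antichain or is scattered. From each of them, take a downward path of length $r$ ending in a support. These are the slots.

\item \emph{The shallow case: there are fewer than $100j$ anchors.} Each leaf in $A$ is at distance at most $r+1$ below an anchor or below $\rho$. Hence some $a\in A\cup\{\rho\}$ has at least $\lambda/1000j$ leaves of $A$ at distance at most $r+1$ below it. As $\Delta^r\le n/L^{20}$, the number at distance exactly $r+1$ is at least
\[
\lambda/1000j-2\Delta^r>6j\Delta^r.
\]
Apply Lemma~\ref{lem:complete} to the union of the paths from $a$ to these leaves. We get a complete $2j$-ary tree $K$ of depth $r+1$, rooted at $a$, whose leaves are leaves of $T$. From each of $j$ children of $a$ in $K$, take a downward path of length $r-1$ in $K$. These are the slots. Let $K'$ be the subtree of $K$ formed by $a$ and its other $j$ branches. Finally, re-root $T$ at $a$, which does not change the orientation of $K$ or of $A'$.
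\end{itemize}

\noindent\textit{Step 2. Preparing the graph.}
Choose disjoint $2D$-rich sets $R_1,R_2,R_3,R_4$ of size $q$, and let $H$ be given by Corollary~\ref{cor:core} with $X=R_1\cup\dots\cup R_4$. In the deep case, let $\Gamma$, $U$ and $U_T$ be empty and go to Step~3.

In the shallow case, fix $x\in V(H)$. For $y\in V$, we define the \emph{routes} to $y$ as follows.
\begin{itemize}
\item If $r=1$, let $\Gamma=\emptyset$. A route to $y$ is a vertex of $N(x)\cap N(y)\cap R_2$.
\item If $r=2$, fix a set $\Gamma$ of $2m$ neighbours of $x$ in $H$. A route to $y$ is an edge from $\Gamma$ to $N(y)\cap R_2$.
\end{itemize}
Let $E$ be the set of vertices $y$ which do not have $6j$ vertex-disjoint routes.

\begin{claim}
$|E|<j$.
\end{claim}
\begin{proof}
Let $r=1$, and suppose that $Y\subset E$ has size $m$. The set $N(x)\cap R_2$ has at least $2D$ vertices, and at most $(6j+1)m$ of them lie in $Y\cup N(Y)$. This contradicts that $G$ is $m$-joined. So $|E|<m\le j$.

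Let $r=2$, and suppose that $Y\subset E$ has size $j$. For each $y\in Y$, take a maximal family of disjoint routes to $y$. These families use at most $12j^2\le m$ vertices in total. Since $|\Gamma|=2m$ and $|N(Y)\cap R_2|\ge2Dj\ge4m$, some edge between $\Gamma$ and $N(Y)\cap R_2$ avoids them all. This contradicts the maximality of one of the families.
\end{proof}

Take a breadth-first search tree of $G$ rooted at $x$, and keep only $x$ and the paths from $x$ to $E$. Let $U$ be the vertex set of the resulting tree. Since $x$ is central, this tree has depth at most $r+1$. So $|U|\le3j$, and each of its vertices has at most $j$ children. It is therefore isomorphic to a rooted subtree of $K'$, with vertex set $U_T$ say. We begin our embedding $\varphi$ by mapping $U_T$ onto $U$ accordingly, so that $\varphi(a)=x$ and $E\subset\varphi(U_T)$.

In both cases, each set $R_i\setminus U$ is $D$-rich.\medskip

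\noindent\textit{Step 3. Choosing a small subforest.}
Let $S_0$ consist of $M_1$, $M_2$, the parents of the vertices of $M_2$, the slots, and $U_T$. Then $|S_0|\le7(m+j)$. Start with $S=S_0$. While two components of $T[S]$ are at distance less than $10$, add the path between them to $S$. Each step adds at most $8$ vertices, none of them a leaf, and reduces the number of components. We end with a separated set $S$ of size at most $63(m+j)$.

Call a vertex of $S$ \emph{special} if it lies in $M_2$, in a slot or in $U_T\setminus\{a\}$, and \emph{ordinary} otherwise.

\begin{claim}\label{clm:special}
No vertex of $M_2$ has a child in $S$. A child in $S$ of a slot vertex lies in the same slot, and a child in $S$ of a vertex of $U_T\setminus\{a\}$ lies in $U_T$.
\end{claim}
\begin{proof}
For $u\in S_0$, let $T_u$ be the subtree formed by $u$ and its descendants. If $S_0\cap V(T_u)$ is connected, then the process never adds a vertex of $T_u$. Apply this to the vertices of $M_2$ if they form an antichain, to the chosen anchors if they form an antichain, and to the children of $a$ in $V(K)\cap S_0$ in the shallow case. This proves the claim in those situations.

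If $M_2$ is scattered, the edges joining its vertices to their parents are at distance at least $10$ from each other and from $T-A'$. As $T-A'$ is connected, the process never adds a vertex of $A'$, and these edges are components of $T[S]$. If the chosen anchors are scattered, then for the same reason the slots are components of $T[S]$.
\end{proof}

\noindent\textit{Step 4. Embedding the subforest.}
We embed the rest of $T[S]$, always placing a parent before its children. If the parent of $u\in S$ lies in $S$ and has been mapped into $H$, then the \emph{candidates} for $u$ are the unused neighbours of that image in $H-\Gamma$. If $u$ has no parent in $S$, its candidates are all unused vertices of $H-\Gamma$. Either way there are at least $100(m+j)-|S|-2m\ge2m$ candidates. Every ordinary vertex will be mapped into $H$. By Claim~\ref{clm:special}, candidates are therefore available for each ordinary vertex, each vertex of $M_2$ and the first vertex of each slot.

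First map the remaining ordinary vertices outside $A'$ to arbitrary candidates, and put $P_1=\varphi(M_1)$. Let $B\subset V\setminus P_1$ be maximal subject to $|B|\le2m$ and $|N(B)\cap P_1|\le|B|$. Since $|P_1|=3m$ and $G$ is $m$-joined, we have $|B|<m$. By maximality,
\begin{equation}\label{eq:hall}
|N(Y)\cap P_1|\ge|Y|\qquad\text{for all }Y\subset V\setminus(B\cup P_1)\text{ with }|Y|\le m.
\end{equation}
To \emph{serve} $y\in B$ means to map a vertex of $M_2$, or the last vertex of a slot, to a neighbour of $y$ and to assign it to $y$ alone. We do not reserve the vertices of $B$, so the embedding may use some of them. Let $B'$ denote the current set of unserved vertices of $B$.

\begin{claim}
We can embed $S\cap A'$ into $(V(H)\setminus\Gamma)\cup R_1$ so that afterwards $|B'|<j$.
\end{claim}
\begin{proof}
If $r=1$, then $S\cap A'=\emptyset$ and $|B|<m\le j$. So let $r=2$. As $R_1\setminus U$ is $D$-rich, Hall's theorem gives disjoint sets $N_y\subset N(y)\cap(R_1\setminus U)$ of size $D$, for $y\in B$.

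Process the ordinary vertices $u\in A'$ from the top down. If $|B'|<j$, or if $u$ has no child in $M_2$, map $u$ and its children in $M_2$ to arbitrary candidates. Otherwise, choose $\lfloor|B'|/j\rfloor$ disjoint groups of $j$ vertices in $B'$. For each group, the union of its sets $N_y$ has size $Dj\ge m$, so at least half of the candidates for $u$ have a neighbour in this union. By averaging, some candidate has a neighbour in $N_y$ for at least $|B'|/4j$ vertices $y\in B'$. Map $u$ to this candidate. Use the children of $u$ in $M_2$ to serve as many of these vertices $y$ as possible, each child being mapped into the corresponding set $N_y$. Map any remaining children in $M_2$ to arbitrary candidates.

In such a step, either every child of $u$ in $M_2$ serves a vertex, or $B'$ loses at least a $1/4j$ proportion of its elements. The latter happens at most $4jL$ times. If $|B'|\ge j$ held at the end, we would have served at least $|M_2|-4jL\Delta>m>|B|$ vertices, which is impossible.
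\end{proof}

It remains to embed the slots. We use one slot to serve each $y\in B'\setminus U$. So far no vertex of $\Gamma\cup R_2$ outside $U$ has been used, and each slot will use at most two vertices of $\Gamma\cup R_2$.

\begin{itemize}
\item In the shallow case $y\notin E$, so $y$ has $6j$ disjoint routes. At most $|U|+2j\le5j$ of them contain a used vertex. Map the slot onto an unused route. Its first vertex is then adjacent to $x=\varphi(a)$, and its last vertex is adjacent to $y$.

\item In the deep case with $r=1$, the vertex $y$ has at least $2D-2j\ge m$ unused neighbours in $R_2$. Some edge joins a candidate for the first vertex of the slot to one of them. Map the slot onto this edge.

\item In the deep case with $r=2$, choose a set $X$ of $j$ unused neighbours of $y$ in $R_2$. Then $N(X)\cap R_2$ has at least $2Dj-2j\ge m$ unused vertices, and one of them is adjacent to a candidate for the first vertex of the slot. This gives an unused path of length $2$ from a candidate to $X$. Map the slot onto this path.
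\end{itemize}
Map the vertices of all other slots to arbitrary candidates. Now $T[S]$ is embedded, every vertex of $B\setminus U$ has been served, and $\varphi(S)$ avoids $(R_3\cup R_4)\setminus U$.\medskip

\noindent\textit{Step 5. Completing the embedding.}
Let $\Lambda$ be the set of leaves of $T$ outside $S$, and let $F=T-\Lambda$. Every leaf in $S$ belongs to $U_T$, so $|\Lambda|\ge\lambda-3j\ge q+11Dm$. The set $R=V\setminus(\varphi(S)\cup R_3)$ contains $R_4\setminus U$ and has size at least $n-|S|-q\ge|F|-|S|+11Dm$. By Lemma~\ref{lem:extend}, we can extend $\varphi$ to $F$ using only vertices of $R$.

Let $W$ be the set of unused vertices of $G$. It has size $|\Lambda|$, and it is $D$-rich because it contains $R_3\setminus U$. Let $P$ be the image of the set of vertices with a neighbour in $\Lambda$. For $\varphi(u)\in P$, let $k(\varphi(u))\le\Delta$ be the number of neighbours of $u$ in $\Lambda$. The vertices of $M_1\cup M_2$ and the last vertices of the slots all have a neighbour in $\Lambda$, so their images lie in $P$.

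Let $Y\subset W$ with $|Y|<m$. By~\eqref{eq:hall}, the set $Y\setminus B$ has at least $|Y\setminus B|$ neighbours in $P_1$. The vertices of $Y\cap B$ lie outside $U$, so they have been served and have distinct neighbours in $P\setminus P_1$. Hence $|N(Y)\cap P|\ge|Y|$. Lemma~\ref{lem:stars} now embeds $\Lambda$ onto $W$, which completes the copy of $T$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We no longer use the parameters of Section~\ref{sec:prelim}. The construction blows up a random $2$-lift of a complete graph and attaches a tree to each part.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put
\[
m=\lceil n/2d\rceil,\quad b=\lceil100d\rceil,\quad g=1+b+\dots+b^{r-1},\quad h=\lfloor n/2g\rfloor,\quad k=\lceil4\log n\rceil.
\]
Define a graph $H$ on $\{1,\dots,h\}\times\{+,-\}$ as follows. For each pair $i<i'$, independently and uniformly choose one of the two perfect matchings between $\{(i,+),(i,-)\}$ and $\{(i',+),(i',-)\}$. Write $\bar v$ for the vertex obtained from $v$ by changing its sign. Then $H$ is $(h-1)$-regular, and $v$ and $\bar v$ are at distance at least $3$.

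Given any two sets of $4k$ vertices, not necessarily disjoint, we can pick $k$ vertices from each so that all $2k$ first coordinates are distinct. The probability that there is no edge between two such $k$-sets is $2^{-k^2}$, and $n^{2k}2^{-k^2}<1$. So we can fix $H$ such that there is an edge between any two sets of $4k$ vertices.

For each $v\in V(H)$, take a complete $b$-ary tree of depth $r-1$ with root $y_v$. Call its bottom level the \emph{cell} $C_v$. Join $C_v$ completely to $C_w$ whenever $vw\in E(H)$. This uses $2hg$ vertices. Add the remaining $n-2hg<2g$ vertices to one cell, giving each of them the same neighbours as a fixed vertex of that cell. Call the resulting graph $G$, and let $G_v$ consist of the cell $C_v$ together with its tree.

A path from a vertex of $G_v$ to $y_{\bar v}$ uses at least three edges between cells. After its last visit to $C_{\bar v}$, it uses at least $r-1$ further edges. So $G$ has radius at least $r+2$.

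To check expansion, note that at most $n/b\le m/4$ vertices lie outside the cells. Each cell has size at most $5b^{r-1}$, and the choice of $d$ gives $4k\cdot5b^{r-1}\le m/4$.

Suppose first that $|X|\ge m/2$. Then $X$ meets at least $4k$ cells, so all but fewer than $4k$ cells are completely joined to a cell meeting $X$. Hence fewer than $m/2$ vertices have no neighbour in $X$. This shows that $G$ is $m$-joined. It also gives $|N(X)|\ge n-2m\ge n/2\ge d|X|$ if $m/2\le|X|<m$.

Now suppose that $|X|<m/2$. If $X$ meets a cell, then
\[
|N(X)|\ge(h-1)b^{r-1}-m=(1/2-o(1))n\ge d|X|.
\]
If not, then each vertex of $X$ has at least $b$ children, and different vertices have different children. So $|N(X)|\ge(b-1)|X|\ge d|X|$. Thus $G$ is an $(n,d)$-expander.
\end{proof}

\section{Concluding remarks}

In the ranges covered by Corollary~\ref{cor:main}, the expansion that forces all spanning trees has the same order as the expansion that forces radius at most $r+1$. Theorem~\ref{thm:lower} holds for every $r$, so one may ask whether it is always tight. The first open case is $n^{1/4}<\Delta<n^{1/3}$, where our results give
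\[
\Omega\big((n/\log n)^{1/3}\big)\le d^*(n,\Delta)\le O\big((n/\log n)^{1/2}\big).
\]
Here we do not even know the analogue of Lemma~\ref{lem:central}. Every $2$-lift of a graph of girth at least $5$ has radius at least $5$, since a path between the two copies of a vertex projects to a closed walk containing a cycle. The following question is therefore related to how well joined a graph of girth $5$ can be.

\begin{question}
Is there a constant $C$ such that every $(n,d)$-expander with $d\ge C(n/\log n)^{1/3}$ has radius at most $4$?
\end{question}

\end{document}
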